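# A short proof of the theorems of Conde and Iyama on quasihereditary endomorphism rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conde used the Gabriel–Roiter measure to complete any object of an abelian length category to an object with left strongly quasihereditary endomorphism ring. We give a short proof of her theorem, with the same complement and the same homological bounds. It rests on a single condition on a sequence of epimorphisms $X_1\to X_2\to\cdots\to 0$: every radical map $X_i\to X_j$ with $j\ge i$ factors through $X_i\to X_{i+1}$. The same condition gives Iyama's theorem in a few lines. The only facts about length categories that we assume are the Jordan–Hölder and Krull–Schmidt theorems.

## 1. The theorem

Let $\mathcal A$ be an abelian length category. Let $\lambda$ be a length function on it: a real-valued function on objects that is additive on short exact sequences and positive on nonzero objects.

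**The measure.** Distinct finite sets of positive reals are ordered by declaring $I<I'$ when the least element of their symmetric difference lies in $I'$. A *chain in* an object $A$ is a sequence $Y_1\subsetneq\dots\subsetneq Y_t$ of indecomposable subobjects, with $t\ge0$. Its *value* is $\{\lambda(Y_1),\dots,\lambda(Y_t)\}$. By Jordan–Hölder, only finitely many values occur. The largest is the *Gabriel–Roiter measure* $\mu(A)$. Two properties are immediate.

* **(M1)** If $B\subseteq A$, then $\mu(B)\le\mu(A)$.
* **(M2)** If $A\neq0$, then $\mu(A)\ne\emptyset$ and $\max\mu(A)\le\lambda(A)$. Equality holds if $A$ is indecomposable, because a chain not ending in $A$ is then improved by appending $A$.

For $A\ne0$, let $K(A)$ be the common kernel of all morphisms from $A$ to objects of measure less than $\mu(A)$. This intersection exists by the descending chain condition.

**Endomorphism rings.** Maps are composed from right to left, and modules are left modules. Let $M\in\mathcal A$, let $\Gamma=\operatorname{End}(M)$, and let $J$ be the Jacobson radical of $\Gamma$. By Krull–Schmidt, $\Gamma$ is semiperfect, so the following standard facts hold [AF, §27]. The ring $\Gamma/J$ is semisimple. If an idempotent $\varepsilon\in\Gamma$ has indecomposable image $Y$, then the projective module
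$$P_Y=\operatorname{Hom}(Y,M)=\Gamma\varepsilon$$
has the unique maximal submodule $J\varepsilon$. The quotients $L_Y=\Gamma\varepsilon/J\varepsilon$ are the simple modules, one for each isomorphism class of indecomposable summands $Y$ of $M$.

Given a partial order $\unlhd$ on these classes, let $U_Y$ be the sum of the images of all maps $P_Z\to P_Y$ with $Z\ntrianglelefteq Y$. Put $\Delta_Y=P_Y/U_Y$. As in [C, Definition 2.5], $\Gamma$ is *left strongly quasihereditary* if $J$ is nilpotent and, for each $Y$:

* **(Q1)** $U_Y$ has a finite filtration with factors $\Delta_Z$, where $Z\rhd Y$;
* **(Q2)** every nonzero map $P_Y\to\Delta_Y$ is surjective;
* **(Q3)** $\operatorname{pd}\Delta_Y\le1$.

**Theorem 1** (Conde [C, Theorem 1.2 and Corollary 4.7]). *Let $0\ne X\in\mathcal A$. Put $X_1=X$, and put $X_{i+1}=X_i/K(X_i)$ as long as $X_i\ne0$. This process ends with some $X_{\ell+1}=0$. Let*
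$$M=X_1\oplus\dots\oplus X_\ell,\qquad \Gamma=\operatorname{End}(M).$$

1. *We have $\mu(X_1)>\dots>\mu(X_\ell)$, and every nonzero object of $\operatorname{add}M$ has one of these measures.*
2. *$\Gamma$ is left strongly quasihereditary for the order $Y\lhd Z\iff\mu(Y)>\mu(Z)$.*
3. *If $Y$ is an indecomposable summand of $M$ with $\mu(Y)=\mu(X_i)$, then $\operatorname{pd}L_Y\le i$. Moreover, $\operatorname{gl.dim}\Gamma\le\ell$.*

Thus $X'=X_2\oplus\dots\oplus X_\ell$ is the required complement of $X$. Conde defines the measure of a decomposable object as the maximum over its indecomposable summands, and she uses only indecomposable targets in $K(A)$. Section 4 shows that her conventions agree with ours.

## 2. Earlier proofs, and what is new

Iyama [I1] proved that every finitely generated module over an Artin algebra is a summand of a module with quasihereditary endomorphism ring. He developed the method into the theory of rejective chains [I2]; see also [T]. The simplest proof of his theorem that I know is Ringel's [R1], which gives strong quasiheredity and bounds the global dimension by the number of layers. It treats Iyama's complement, so it does not give Theorem 1. In finite representation type, the use of Roiter's measure to obtain heredity chains goes back to Dlab and Ringel [DR].

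The proofs in [R1] and [C] both show that the construction respects direct sums, then that it yields approximations by the later terms, and then translate this into module theory. Conde's proof also quotes three results: Gabriel's main property of $\mu$ [K, Proposition 3.2], the Harada–Sai lemma, and Auslander's theorem on the global dimension of semiprimary rings.

The new ingredient here is **Proposition 2**, a criterion with one hypothesis that applies to an arbitrary sequence of epimorphisms. Its key point is that the hypothesis forces the relevant idempotents to descend along the sequence. This one computation replaces the functoriality and additivity of the construction, the approximation statements, and the rejective chains. It therefore shortens the proof of Iyama's theorem (Section 5) as well as that of Conde's.

None of the three quoted results is assumed, and what we need of them is proved in a few lines each. The ideas for these remaining parts are known. Step 2 below is the usual heredity-chain calculation, and Steps 3 and 4 follow [R1, §4]. Lemma 3 is a variant of the strong Gabriel property [R2, 4.4], proved by the classical device of passing to images. The length comparison in Section 4 is a version of the one in [C, Proposition 4.6].

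## 3. The criterion

Consider any sequence of epimorphisms in $\mathcal A$,
$$X_1\xrightarrow{\pi_1}X_2\xrightarrow{\pi_2}\cdots\longrightarrow X_\ell\xrightarrow{\pi_\ell}X_{\ell+1}=0 .$$
Put $M=\bigoplus X_i$ and $\Gamma=\operatorname{End}(M)$. Let $e_i\in\Gamma$ be the projection onto $X_i$, so that $\operatorname{Hom}(X_i,X_j)=e_j\Gamma e_i$. Call such a morphism *radical* if it lies in $J$. For an indecomposable summand $Y$ of $M$, let $h(Y)$ be the largest $i$ such that $Y$ is isomorphic to a summand of $X_i$.

**Proposition 2.** *Suppose that*
$$\text{every radical morphism } X_i\to X_j \text{ with } j\ge i \text{ factors through } \pi_i. \tag{$*$}$$
*Then $\Gamma$ is left strongly quasihereditary for the order $Y\lhd Z\iff h(Y)<h(Z)$. Moreover, $\operatorname{pd}L_Y\le h(Y)$ for all $Y$, and $\operatorname{gl.dim}\Gamma\le\ell$.*

*Proof.* The hypothesis says that $e_jJe_i\subseteq\Gamma\pi_i$ for $j\ge i$.

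**Step 1: idempotents descend.** Fix $Y$, and put $i=h(Y)$ and $\pi=\pi_i$. Choose an idempotent $\varepsilon\in\operatorname{End}(X_i)$ with image isomorphic to $Y$, and set
$$U=\Gamma\pi\varepsilon\subseteq\Gamma\varepsilon=P_Y.$$
If $\varepsilon$ belonged to $U$, then $1_Y$ would factor through $X_{i+1}$, contrary to $h(Y)=i$. Hence $U\subseteq J\varepsilon$, and $\pi\varepsilon$ is radical. By $(*)$,
$$\pi\varepsilon=\eta\pi\quad\text{for some }\eta\in\operatorname{End}(X_{i+1}).$$
Now $\eta^2\pi=\pi\varepsilon^2=\eta\pi$. Since $\pi$ is epic, $\eta$ is idempotent, and right multiplication by $\pi$ is an isomorphism $\Gamma\eta\to\Gamma\eta\pi=U$. The image of $\eta$ is a summand of $X_{i+1}$, so
$$U\text{ is a finite direct sum of modules }P_Z\text{ with }h(Z)>i.\tag{1}$$

Put $R=J\varepsilon/U$, which is the kernel of $P_Y/U\to L_Y$. For $j\ge i$, multiplying $e_jJe_i\subseteq\Gamma\pi$ on the right by $\varepsilon$ gives $e_jR=0$. As $P_Z$ is a summand of $\Gamma e_{h(Z)}$, we obtain
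$$\operatorname{Hom}_\Gamma(P_Z,R)=0\quad\text{whenever }h(Z)\ge i.\tag{2}$$

**Step 2: $J$ is nilpotent.** Let $H_m=\sum_{j\ge m}\Gamma e_j\Gamma$. For $j,k\ge m$ we have $e_jJe_k\subseteq H_{m+1}$: this is trivial if $k>m$, and follows from $(*)$ if $k=m$. So $H_mJH_m\subseteq H_{m+1}$, and $J^n\subseteq H_m$ implies $J^{2n+1}\subseteq H_{m+1}$. Since $H_1=\Gamma$ and $H_{\ell+1}=0$, the ideal $J$ is nilpotent.

**Step 3: the axioms.** If $Z\ntrianglelefteq Y$, then $h(Z)\ge i$ and $Z\not\cong Y$. Thus $P_Z$ has no nonzero map to $R$ or to $L_Y$, and hence none to $P_Y/U$. This shows $U_Y\subseteq U$, and (1) gives the reverse inclusion. So $\Delta_Y=P_Y/U$.

Now (1) gives (Q3). It also gives (Q1), by descending induction on $h(Y)$, since each $P_Z$ is an extension of $\Delta_Z$ by $U_Z$. A nonsurjective map $P_Y\to\Delta_Y$ lands in $R$, so it is zero by (2). This is (Q2).

**Step 4: the bounds.** By Step 2, every module $N$ has the finite filtration $(J^nN)_n$ with semisimple factors. Hence
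$$\operatorname{pd}N\le d\quad\text{if all simple subquotients of $N$ have projective dimension at most }d.\tag{3}$$
By (2), the simple subquotients of $R$ are modules $L_Z$ with $h(Z)<i$. So $R=0$ if $i=1$, and in general $\operatorname{pd}R\le i-1$ by (3) and induction on $i$. The exact sequence $0\to R\to\Delta_Y\to L_Y\to0$ and (Q3) give $\operatorname{pd}L_Y\le i$. Applying (3) to an arbitrary module gives $\operatorname{gl.dim}\Gamma\le\ell$. ∎

## 4. Proof of Theorem 1

**Lemma 3.** *If $A\neq0$, then $K(A)\ne0$.*

*Proof.* Take a chain $Y_1\subsetneq\dots\subsetneq Y_t$ in $A$ of value $\mu(A)$, and put $Y_0=0$. We prove the following claim by induction on $s\ge1$:

> If $\mu(B)\le\mu(A)$, then every $f\colon Y_s\to B$ with $f(Y_1)\ne0$ is monic.

Project $\operatorname{Im}f$ onto an indecomposable summand in which $f(Y_1)$ has nonzero image. By (M1), this reduces the claim to the case where $f$ is epic and $B$ is indecomposable.

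The map $f$ is monic on $Y_{s-1}$, trivially if $s=1$ and by induction otherwise. Also $f(Y_{s-1})\ne B$, for otherwise $Y_s=Y_{s-1}\oplus\operatorname{Ker}f$ would be a nontrivial decomposition. Therefore
$$f(Y_1)\subsetneq\dots\subsetneq f(Y_{s-1})\subsetneq B$$
is a chain in $B$ of value $\{\lambda(Y_1),\dots,\lambda(Y_{s-1}),\lambda(B)\}$. If $f$ were not monic, then $\lambda(B)<\lambda(Y_s)$, and this value would exceed $\mu(A)$. This proves the claim.

If $\mu(B)<\mu(A)$, then $Y_t$ does not embed in $B$. By the claim, every map $A\to B$ then kills $Y_1$. Hence $Y_1\subseteq K(A)$. ∎

The lemma has the following immediate consequence.

* **(M3)** Let $I\ne\emptyset$. If the maps from $C$ to objects of measure less than $I$ have zero common kernel, then $\mu(C)<I$.

Indeed, if $\mu(C)\ge I$, all these maps kill $K(C)\neq0$. Applied to the projections of a direct sum, (M3) and (M1) give
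$$\mu(B\oplus B')=\max\{\mu(B),\mu(B')\}.\tag{4}$$
So our $\mu$ is Conde's measure, indecomposable targets suffice in the definition of $K(A)$, and $(X_i)$ is exactly her sequence.

*Proof of Theorem 1.* By Lemma 3, the composition lengths of the $X_i$ strictly decrease, so the process ends. Write $\mu_i=\mu(X_i)$, and let $\pi_i\colon X_i\to X_{i+1}$ be the quotient map. By (M3), $\mu_{i+1}<\mu_i$. By the definition of $K(X_i)$,
$$\text{a map out of $X_i$ that factors through an object of measure $<\mu_i$ factors through $\pi_i$.}\tag{5}$$

We check $(*)$. A radical map $X_i\to X_j$ with $j\ge i$ is the sum of its components
$$X_i\twoheadrightarrow Y\xrightarrow{\,g\,}Z\hookrightarrow X_j,$$
where $Y$ and $Z$ are indecomposable summands. No such $g$ is invertible, since the ideal $J$ contains no nonzero idempotent. By (M1), the objects $Y$, $\operatorname{Im}g$ and $Z$ have measure at most $\mu_i$. If all three had measure $\mu_i$, then (M2) would give
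$$\lambda(Y)=\lambda(Z)=\max\mu_i\le\lambda(\operatorname{Im}g),$$
so $g$ would be invertible. Hence one of the three has smaller measure, and the component factors through $\pi_i$ by (5). This proves $(*)$.

Finally, if $h(Y)=i$, then $\mu(Y)=\mu_i$. Otherwise the split projection $X_i\to Y$ would factor through $\pi_i$ by (5), making $Y$ a summand of $X_{i+1}$. Together with (4), this proves part 1. Parts 2 and 3 are now the conclusions of Proposition 2. ∎

**Remark.** The bound in part 3 is printed in [C, Corollary 4.7] for the top of $\operatorname{Hom}(Y,M)$, without the word "indecomposable". That word is intended, as in [C, Theorem 3.8], and it is needed. Take $X=\Lambda=k[x]/(x^2)$ over a field $k$, so that $M=\Lambda\oplus k$. The projectives $P_\Lambda$ and $P_k$ have dimensions $3$ and $2$. The one-dimensional radical of $P_k$ is therefore not projective, and $\operatorname{pd}L_k=2$. Yet $L_k$ occurs in the top of $\operatorname{Hom}(M,M)$, and $\mu(M)=\mu(X_1)$.

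## 5. Iyama's theorem

For an Artin algebra $\Lambda$, Theorem 1 with $X=\Lambda\oplus D\Lambda$ shows that the representation dimension of $\Lambda$ is finite. Proposition 2 also handles Iyama's own complement, which we state in its dual form.

**Corollary 4** (Iyama [I1, I2], Ringel [R1]). *Put $X_1=X$ and $X_{i+1}=X_i/K_i$, where $K_i$ is the common kernel of the maps in $\operatorname{rad}\operatorname{End}(X_i)$. Then $X_{\ell+1}=0$ for some $\ell$, and $\operatorname{End}(X_1\oplus\dots\oplus X_\ell)$ is left strongly quasihereditary of global dimension at most $\ell$.*

*Proof.* The radical of $\operatorname{End}(X_i)$ is nilpotent. (This is classical, and also follows from Theorem 1 applied to $X_i$.) So $K_i\ne0$ whenever $X_i\ne0$, and the sequence ends.

By construction, the maps $X_{i+1}\to X_i$ have zero common kernel. By composition, so do the maps $g\colon X_j\to X_i$ for any $j\ge i$. If $f\colon X_i\to X_j$ is radical, then each $gf$ lies in $e_iJe_i=\operatorname{rad}\operatorname{End}(X_i)$ and so kills $K_i$. Hence $f$ kills $K_i$. This is $(*)$, and Proposition 2 applies. ∎

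Iyama's original sequence of subobjects is obtained by applying Corollary 4 to $\mathcal A^{\mathrm{op}}$.
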